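\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ea}{\mathbb{E}_{\boldsymbol{a}}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\xb}{\bar{\boldsymbol{x}}}
\newcommand{\xh}{\hat{\boldsymbol{x}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Io}{I_{\mathrm{out}}}
\newcommand{\dIT}{\delta_{\mathrm{IT}}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\pto}{\overset{\mathrm{p}}{\to}}

\newtheorem{definition}{Definition}
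\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Bayes-Optimal Compressed Sensing with Sublinear Sparsity from Isotropic Generalized Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the fundamental limit of reconstructing an $N$-dimensional $k$-sparse signal from $M\approx\delta k\log(N/k)$ generalized linear measurements. The mutual information and the minimum square error are expressed through a scalar potential. The formula holds for all $k\to\infty$ with $k/N\to0$, for all distributions of the non-zero elements with finite power, and for general memoryless measurement channels. The sensing matrix need not be Gaussian. Its rows are independent, but the elements within a row only have to be orthonormal random variables that satisfy two fourth-moment conditions. Randomly sampled Fourier and Hadamard matrices are therefore covered, and no dense matrix with the same normalization conveys more information. For such matrices and for channels with a linear component, spatially coupled windowing and an iterative algorithm of complexity $O(N\log N)$ come arbitrarily close to the minimum square error. For instance, $(1+\epsilon)k\log_2(N/k)$ signs of windowed Hadamard coefficients suffice to reconstruct a constant-amplitude signal efficiently. The potential also identifies when generalized approximate message-passing is Bayes-optimal. The main tool is a decomposition of an arbitrary posterior distribution: after $o(M)$ additional bits are revealed, the unknown part of the signal acts on a new row as independent Gaussian noise.
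\end{abstract}

\section{Introduction}
\subsection{Compressed Sensing}
A $k$-sparse random vector $\vx\in\mathbb{R}^N$ with $\E\|\vx\|^2=P$ is observed through
\begin{equation}\label{model}
y_m=g(z_m,w_m),\qquad z_m=\va_m\T\vx,\qquad m=1,\ldots,M.
\end{equation}
Here $\va_m\T$ is the $m$th row of a known sensing matrix $\mA$, whose elements have unit power on average. The noise samples $\{w_m\}$ are independent and identically distributed (i.i.d.), and $\mA$, $\vx$, and $\{w_m\}$ are independent. Examples are the linear measurement $g=z+w$, 1-bit compressed sensing $g=\mathrm{sgn}(z+w)$, and phase retrieval $g=|z|+w$. An estimator $\xh$ is judged by the unnormalized square error $\|\xh-\vx\|^2$.

Put $L=\log(N/k)$. All limits in this paper are taken as
\begin{equation}\label{limit}
k\to\infty,\qquad k/N\to0,\qquad M/(kL)\to\delta\in(0,\infty).
\end{equation}
Takeuchi~\cite{Tak1} analyzed generalized approximate message-passing (GAMP) in this limit for Gaussian $\mA$ and $\log k/\log N\to\gamma<1$. His analysis gives the error of one algorithm on one matrix ensemble, and it leads to three questions. What is the smallest error of any estimator? Does the answer persist for the structured matrices used in practice? Can it be attained with low complexity?

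\subsection{Linear Sparsity}
\subsubsection{Gaussian Matrices}
When $k$ and $M$ are proportional to $N$, the minimum error is given by a replica-symmetric potential, both for linear~\cite{RP} and generalized linear measurements~\cite{Barbier19}. Message-passing attains it once the Gaussian matrix is spatially coupled~\cite{Krzakala12,DJM,Cobo}.

\subsubsection{Structured Matrices}
Universality theorems transfer the dynamics of first-order algorithms and the risk of convex estimators from rotationally invariant matrices to structured ones~\cite{DSL,WZF}. They concern particular estimators rather than the posterior mean. Experiments in~\cite{BSK} indicate that coupled Fourier and Hadamard operators reach the information-theoretic limit.

\subsection{Sublinear Sparsity}
\subsubsection{Gaussian Matrices}
For linear measurements and constant amplitude, the reconstruction threshold of GAMP is $\delta=2(1+\sigma^2/P)$, where $\sigma^2$ is the noise variance~\cite{Tak1}. Orthogonally invariant matrices do not lower this threshold~\cite{Tak2}, and its suboptimality motivated~\cite{Tak3}. The optimal prefactor $2/\log(1+P/\sigma^2)$ was established for binary signals in~\cite{GZ,RXZ}, under restrictions on $k$ and $P/\sigma^2$. A corresponding all-or-nothing phenomenon for noiseless discrete channels is proved in~\cite{NWZ}. Scarlett and Cevher~\cite{SC} derived mutual-information conditions for support recovery with general channels and i.i.d.\ matrices.

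The closest earlier work is by Luneau, Macris, and Barbier~\cite{LMB}. They found the minimum error for finite-alphabet signals, i.i.d.\ Gaussian matrices, and $k/N=\Theta(N^{-\lambda})$ with $\lambda<1/9$, that is, $\gamma>8/9$. The potential used below reduces to theirs in that setting.

\subsubsection{Structured Matrices}
For rows drawn independently from a bounded isotropic distribution, such as random rows of a Fourier matrix, $O(k\log N)$ linear measurements suffice to recover a fixed signal~\cite{CP}. This theory yields neither the optimal prefactor nor the minimum error. The Gaussian proofs do not carry over, because they rest on Gaussian integration by parts or on the joint distribution of $(\va_m\T\vx,\va_m\T\vx')$ for every competitor $\vx'$. For Hadamard rows this distribution can be far from Gaussian. In fact, with $M=O(kL)$ rows and $\gamma\in(0,1)$, the kernel of $\mA$ contains $k$-sparse vectors~\cite{BLLMR}.

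\subsection{Contributions}
This paper answers the three questions above.

Theorem~\ref{thm_Bayes} gives the mutual information and the minimum error throughout the limit~\eqref{limit}, including $\gamma=0$ and the critical case $\gamma=1$. It covers continuous and unbounded amplitudes and noiseless quantizers. Above all, it needs no independence within a row. To the author's knowledge, it is the first exact characterization of the Bayes-optimal error for Fourier or Hadamard sampling with sublinear sparsity. Theorem~\ref{thm_converse} shows that no dense matrix with the same normalization, deterministic or random, has a lower reconstruction threshold.

Theorem~\ref{thm_alg} gives a fast algorithm for bounded isotropic rows. Without coupling, it attains the error that GAMP attains for Gaussian matrices. With coupling, it attains the Bayes-optimal error.

The main new tools are Lemmas~\ref{lem_list} and~\ref{lem_decomp}. The former says that any bounded function of a row that is correlated with a function of $\va_m\T\vx$ locates a constant fraction of the support, up to $o(M)$ bits. The latter iterates this statement until the rest of the signal looks Gaussian. Several known ideas enter the proofs: random sparsification due to Maurey~\cite{Pisier}, the small fingerprints of the container method~\cite{BMS,ST}, and the iteration behind weak regularity~\cite{FK}. Decoupling a posterior with little side information goes back to~\cite{Montanari,Eldan}, and a conditional central limit theorem for Gaussian rows was used in~\cite{RP}. The analysis of the coupled recursion follows the potential method~\cite{Yedla}.

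\subsection{Organization}
Section~\ref{sec_alg} defines the windowed matrices and the algorithm. Section~\ref{sec_main} states the assumptions and the theorems. Section~\ref{sec_GAMP} compares the optimal performance with that of GAMP, and Section~\ref{sec_con} lists what remains open. The proofs are given in the appendices.

\subsection{Notation}
Logarithms are natural unless a base is shown. The symbol $\|\cdot\|$ is the Euclidean norm or the operator norm, and $\circ$ is the element-wise product. The restriction $\vs_{\cT}$ agrees with $\vs$ on $\cT$ and vanishes elsewhere, and $\|\vs\|_{(k)}=\max_{|\cT|\le k}\|\vs_{\cT}\|$. Entropy, mutual information, and relative entropy are written $H$, $I$, and $D(\cdot\|\cdot)$. We write $\pto$ for convergence in probability, $\Rightarrow$ for convergence in distribution, and ``w.h.p.'' for ``with probability tending to one.'' The constants $C,c>0$ do not depend on $N$ and may change from line to line.

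\section{Windowed Measurements and Two-Sample Thresholding}\label{sec_alg}
Let $\va\in\mathbb{R}^N$ be a generic random row. Divide $\{1,\ldots,N\}$ into $B$ consecutive blocks of size $N/B+O(1)$. For $b\le B$ and $r\in\{b,\ldots,B\}$, window $r$ is the union of blocks $r-b+1,\ldots,r$. We write $r\ni i$ if window $r$ contains block $i$. A row of type $r$ is an independent copy of $\sqrt{B/b}\,\va$ restricted to window $r$. The case $B=b=1$ is the uncoupled matrix.

The rows of type $r$ are divided into a main group of size $M_r$, which is used in all iterations, and one small auxiliary group per iteration. Each group contains a fixed positive fraction of the $M$ rows.

The algorithm starts from $\xh=\boldsymbol{0}$. An iteration is specified by a set of active blocks, thresholds $\tau_i$, a margin $\eta$, outer denoisers $h_r:\mathbb{R}^2\to\mathbb{R}$, and gains $\lambda_r$. For $n$ in an active block $i$, it computes
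\begin{equation}\label{stat}
T_n=\frac{\sqrt{k}\sum_{r\ni i}M_r\,\big\langle a_{m,n}h_r(\va_m\T\xh,y_m)\big\rangle_r}{(B/b)\sum_{r\ni i}M_r\lambda_r},
\end{equation}
where $\langle\cdot\rangle_r$ is the arithmetic mean over the rows $m$ in the main group of type $r$. The statistic $\tilde T_n$ is defined by the same formula with the means taken over the auxiliary groups of this iteration. The update is
\begin{equation}\label{update}
\hat x_n\leftarrow\hat x_n+k^{-1/2}\,1(|T_n|>\tau_i-3\eta)\,\phi_{\tau_i}(\tilde T_n).
\end{equation}
Here $\phi_\tau$ is the odd continuous function that vanishes on $[0,\tau]$, equals $\min\{t,L\}$ for $t\ge\tau+1/L$, and is linear in between. The parameters are chosen in Appendix~\ref{app_alg}.

Both statistics estimate $\sqrt{k}(x_n-\hat x_n)$. The main rows only discard zero elements, while the auxiliary rows supply the values. As a result, $\xh$ stays almost independent of the main rows and no Onsager correction is needed.

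\section{Main Results}\label{sec_main}
\subsection{Assumptions and Definitions}
\begin{assumption}\label{as_x}
The support $\cS$ of $\vx$ is uniform over the subsets of size $k$. The variables $\{\sqrt{k}x_n:n\in\cS\}$ are i.i.d.\ copies of a fixed random variable $U$ with $\Pr(U=0)=0$ and $\E[U^2]=P<\infty$.
\end{assumption}

\begin{assumption}\label{as_A}
The rows of $\mA$ are i.i.d.\ copies of a random vector $\va$ such that
\begin{equation}\label{iso}
\E[\va\va\T]=\boldsymbol{I}_N,\qquad \max_n\E[a_n^4]=O(1),\qquad \|\mathrm{Cov}(\va\circ\va)\|=o(N).
\end{equation}
\end{assumption}

The last condition says that the rows do not vary in their power profile. Assumption~\ref{as_A} holds for i.i.d.\ centered elements with unit variance and bounded fourth moment. It holds for any pairwise orthogonal $\pm1$ elements, such as a uniformly chosen row of a Hadamard matrix. It also holds for the Fourier row $a_n=\sqrt2\cos(2\pi jn/N+\varphi)$, with $j\in\{1,\ldots,N\}$ and $\varphi\in\{0,\pi/2\}$ independent and uniform. In all three cases $\|\mathrm{Cov}(\va\circ\va)\|=O(1)$.

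\begin{assumption}\label{as_W}
Let $W_z$ be the distribution of $g(z,w_1)\in\mathbb{R}$. There is a probability distribution $W_*$ with $D(W_z\|W_*)\le C(1+z^2)$. At Lebesgue-almost every $z$, the map $z\mapsto W_z$ is weakly continuous and $z\mapsto D(W_z\|W_*)$ is continuous.
\end{assumption}

This holds for finite output alphabets with almost everywhere continuous transition probabilities, by taking $W_*$ uniform. It holds for $g=g_0(z)+w$ with non-degenerate Gaussian noise and almost everywhere continuous $g_0$ of polynomial growth, by taking $W_*$ Cauchy.

Let $q$ be the quantile function of $U^2$. For $v\in[0,P]$, define $\alpha(v)\in[0,1]$ by
\begin{equation}
\int_0^{\alpha(v)}q(t)\,dt=v.
\end{equation}
Thus the weakest fraction $\alpha(v)$ of the non-zero elements has total power $v$. The function $\alpha$ is continuous, increasing, and concave.

Let $Z_0\sim\mathcal{N}(0,P-v)$ and $Z_1\sim\mathcal{N}(0,v)$ be independent, $Z=Z_0+Z_1$, and $Y\sim W_Z$. Define
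\begin{equation}
\Io(v)=I(Z_1;Y|Z_0),\qquad J(v)=\frac{1}{v^2}\E\big[(\E[Z_1|Z_0,Y])^2\big]\quad(v>0).
\end{equation}
The condition $J(P)>0$ means that $\E[Z|Y]$ is not identically zero. It holds for linear and 1-bit measurements and fails for phase retrieval.

\begin{lemma}\label{lem_scalar}
Under Assumption~\ref{as_W}, $\Io$ is finite and continuous on $[0,P]$, with $\Io(0)=0$. On $(0,P]$, the function $J$ is continuous and non-increasing, and $\Io'=J/2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_converse}.
\end{IEEEproof}

\begin{definition}[Potential and Threshold]
The potential is
\begin{equation}
F_\delta(v)=1-\alpha(v)+\delta\Io(v),\qquad v\in[0,P].
\end{equation}
Its smallest and largest minimizers are denoted by $v_-$ and $v_+$. The information-theoretic threshold is
\begin{equation}
\dIT=\sup_{v\in(0,P]}\frac{\alpha(v)}{\Io(v)}\in(0,\infty].
\end{equation}
\end{definition}

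Since $F_\delta(0)=1$, we have $v_+=0$ for $\delta>\dIT$ and $v_->0$ for $\delta<\dIT$.

\subsection{Bayes-Optimal Performance}
Write $\mmse_N=\E\|\vx-\E[\vx|\mA,\vy]\|^2$.

\begin{theorem}\label{thm_Bayes}
Under Assumptions~\ref{as_x}--\ref{as_W}, the following statements hold in the limit~\eqref{limit}.
\begin{enumerate}
\item[(a)] $I(\vx;\vy|\mA)/(kL)\to\min_vF_\delta(v)$.
\item[(b)] $\liminf\mmse_N\ge v_-$.
\item[(c)] There is a list of $e^{o(M)}$ vectors, determined by $(\mA,\vy)$, that w.h.p.\ contains a vector $\xh$ with $\|\xh-\vx\|^2\le v_++o(1)$.
\item[(d)] If $J(P)>0$, then $\limsup\mmse_N\le v_+$.
\end{enumerate}
In particular, if $J(P)>0$ and $F_\delta$ has a unique minimizer, then $\mmse_N$ converges to that minimizer.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app_tools} and~\ref{app_Bayes}.
\end{IEEEproof}

\begin{remark}
Statement (d) fails without some condition on the channel. For phase retrieval with Walsh--Hadamard rows, all $N$ dyadic shifts of $\vx$ produce the same observations, so $\mmse_N\to P$ for every $\delta$. Statements (a) and (c) show that such ambiguities never cost more than $o(M)$ bits.
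\end{remark}

The next theorem allows the rows to be dependent or deterministic.

\begin{theorem}\label{thm_converse}
Suppose that Assumptions~\ref{as_x} and~\ref{as_W} hold. Let $\mA$ be any matrix, independent of $\vx$ and the noise, such that a uniformly chosen row $\va$ satisfies
\begin{equation}\label{dense}
\E\big|\|\va\|^2/N-1\big|\to0,\qquad \E\sum_na_n^4=o(kN),\qquad \E\Big(\sum_na_n\Big)^2=o(N^2/k).
\end{equation}
Then $\limsup I(\vx;\vy|\mA)/(kL)\le\min_vF_\delta(v)$. If some estimator satisfies $\|\xh-\vx\|\pto0$, then $\delta\ge\dIT$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_converse}.
\end{IEEEproof}

Condition~\eqref{dense} says that the rows have the nominal power, are not very sparse, and add no offset to $z_m$. It follows from~\eqref{iso}, also after windowing.

\subsection{Efficient Reconstruction}
For $J(P)>0$, let $v_{\mathrm{AMP}}$ be the largest $v\in(0,P]$ such that
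\begin{equation}\label{vAMP}
v\le\E\left[U^21\left(U^2\le\frac{2}{\delta J(v)}\right)\right],
\end{equation}
and let $v_{\mathrm{AMP}}=0$ if there is no such $v$.

\begin{theorem}\label{thm_alg}
Suppose that Assumptions~\ref{as_x} and~\ref{as_W} hold, $J(P)>0$, and $\log\log N=o(L)$. Let $\va$ satisfy $\E[\va\va\T]=\boldsymbol{I}_N$, $\max_n|a_n|\le C$, and $\|\mathrm{Cov}(\va\circ\va)\|=O(k)$. For every $\epsilon>0$, the parameters in Section~\ref{sec_alg}, including the number of iterations, can be chosen independently of $N$ so that w.h.p.
\begin{enumerate}
\item[(a)] $\|\xh-\vx\|^2\le v_{\mathrm{AMP}}+\epsilon$ for the uncoupled matrix;
\item[(b)] $\|\xh-\vx\|^2\le v_++\epsilon$ for a windowed matrix with $M$ rows in total.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_alg}.
\end{IEEEproof}

The condition $\log\log N=o(L)$ holds for all $\gamma<1$. For Fourier or Walsh--Hadamard rows, the algorithm performs a bounded number of fast transforms, so its complexity is $O(N\log N)$.

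\section{Comparison with Bayesian GAMP}\label{sec_GAMP}
\subsection{Fixed Points}
In the present notation, the state evolution of Bayesian GAMP for Gaussian matrices~\cite[Corollary~1]{Tak1} is
\begin{equation}\label{SE}
v_{t+1}=\E\left[U^21\left(U^2<\frac{2}{\delta J(v_t)}\right)\right],\qquad v_0=P.
\end{equation}

\begin{corollary}\label{cor_GAMP}
Suppose that Assumptions~\ref{as_x}--\ref{as_W} hold, $J(P)>0$, $|U|$ has no atoms, and $\delta<\dIT$. If~\eqref{SE} has exactly one positive fixed point, then $\lim_tv_t=\lim_N\mmse_N$.
\end{corollary}
\begin{IEEEproof}
Every minimizer $v$ of $F_\delta$ is positive. The one-sided derivatives of $F_\delta$ give $q(\alpha(v)-)\le2/(\delta J(v))\le q(\alpha(v)+)$, with the convention $q(1+)=\infty$. Hence $v$ is a fixed point of~\eqref{SE}, and so $v_-=v_+$. The map in~\eqref{SE} is continuous and monotone, so $v_t$ decreases to its largest fixed point. Now apply Theorem~\ref{thm_Bayes}.
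\end{IEEEproof}

\begin{corollary}[All-or-Nothing]\label{cor_AON}
Suppose that Assumptions~\ref{as_x}--\ref{as_W} hold, $J(P)>0$, and $U^2=P$. Then $\dIT=1/I(Z;Y)$. The error $\mmse_N$ tends to $P$ for $\delta<\dIT$ and to $0$ for $\delta>\dIT$. In contrast, $v_{\mathrm{AMP}}=0$ if and only if $\delta>2/(PJ(P))$.
\end{corollary}
\begin{IEEEproof}
Here $\alpha(v)=v/P$, so $F_\delta$ is concave by Lemma~\ref{lem_scalar}. It remains to compare $F_\delta(0)=1$ with $F_\delta(P)=\delta I(Z;Y)$. The last claim follows from~\eqref{vAMP} and the monotonicity of $J$.
\end{IEEEproof}

\subsection{Linear Measurement}
For Gaussian noise of variance $\sigma^2$, we have $\Io(v)=\frac12\log(1+v/\sigma^2)$. With constant amplitude, Fourier and Hadamard sampling thus have the threshold $2/\log(1+P/\sigma^2)$, which is the inverse of the Gaussian channel capacity. Theorem~\ref{thm_alg} approaches it efficiently. At $P/\sigma^2=40$~dB, this threshold is about $0.22$, while that of GAMP is about $2$.

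\subsection{1-Bit Compressed Sensing}
For $y=\mathrm{sgn}(z)$, we have $I(Z;Y)=\log2$ and $PJ(P)=2/\pi$. With constant amplitude, $(1+\epsilon)k\log_2(N/k)$ measurements therefore suffice, so that each sign delivers almost one full bit. The recursion~\eqref{SE} needs $\pi k\log(N/k)$ measurements.

For Gaussian $U$, we have $\alpha(v)\asymp v^{1/3}$ and $\Io(v)=O(v^{1/2})$ as $v\to0$, so $\dIT=\infty$. The infinite reconstruction threshold reported in~\cite{Tak1} is thus shared by all estimators. The numerical evaluation there finds a single positive fixed point. Whenever that is the case, Corollary~\ref{cor_GAMP} shows that this fixed point is the Bayes-optimal error.

\section{Conclusions}\label{sec_con}
For sublinear sparsity, one scalar potential describes the Bayes-optimal performance of all row distributions satisfying~\eqref{iso}. Windowing makes this performance attainable with a few fast transforms.

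Three problems remain open. Theorem~\ref{thm_Bayes} uses the independence of the rows, so it does not cover fully deterministic matrices. Theorem~\ref{thm_alg} excludes channels with $J(P)=0$, such as phase retrieval. Finally, the results are asymptotic, and the proofs give no useful rate of convergence.

\appendices

\section{Proofs of Lemma~\ref{lem_scalar} and Theorem~\ref{thm_converse}}\label{app_converse}
Two facts are used repeatedly. First, relative entropy is jointly lower semicontinuous under weak convergence. Second, suppose that $(\xi_N,z_N)\Rightarrow(\xi,Z)$ with $Z\sim\mathcal{N}(0,P)$, and that $y_N\sim W_{z_N}$ given $(\xi_N,z_N)$. Then $(\xi_N,z_N,y_N)\Rightarrow(\xi,Z,Y)$, by the continuity in Assumption~\ref{as_W}.

\subsection{Proof of Lemma~\ref{lem_scalar}}
We have
\begin{equation}\label{Irep}
\Io(v)=\E[D(W_Z\|W_*)]-D(P_{Z_0,Y}\|P_{Z_0}\otimes W_*).
\end{equation}
Thus $\Io$ is finite and upper semicontinuous. Since $\Io\ge0=\Io(0)$, it is continuous at $0$.

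The variable $Z_0$ is a Gaussian observation of $Z$ with signal-to-noise ratio $\rho=1/v-1/P$, and
\[
\Io(v)=I(Z;Y)+I(Z;Z_0|Y)-I(Z;Z_0).
\]
For a Gaussian channel with finite input power, the derivative of the mutual information in $\rho$ is half the minimum mean-square error, which is continuous in $\rho$~\cite{GSV}. Applying this with and without conditioning on $Y$ gives $d\Io/d\rho=-v^2J(v)/2$. Hence $J$ is continuous and $\Io'=J/2$.

For monotonicity, let $(X_t)$ be a Brownian motion with $X_P=Z$, so that $Z_0=X_{P-v}$. The process $(Z-X_t)/(P-t)$ is a martingale in the filtration generated by $X_{[0,t]}$, $Z$, and $Y$. Its conditional expectation given $(X_{[0,t]},Y)$ is therefore a martingale as well. The second moment of the latter is $J(P-t)$, which is thus non-decreasing in $t$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm_converse}}
We first define a quantizer, which is also used later. For $n\in\cS$, round $\sqrt{k}|x_n|$ up to a multiple of $1/L$, cap it at $L$, and keep the sign. The resulting vector $Q(\vx)$ has support $\cS$, and $\E\|Q(\vx)-\vx\|^2\to0$. Each element takes $O(L^2)$ values. Hence the number of possible restrictions of $Q(\vx)$ with $j\le k$ non-zero elements is at most
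\begin{equation}\label{count}
\binom{N}{j}(CL^2)^k\le e^{jL+o(kL)}.
\end{equation}

Fix $v\in[0,P]$. Let $\vs$ be the restriction of $Q(\vx)$ to the $\lceil(1-\alpha(v))k\rceil$ largest amplitudes of $\vx$, with ties broken at random. By~\eqref{count} and memorylessness,
\[
I(\vx;\vy|\mA)\le(1-\alpha(v)+o(1))kL+\sum_mI(\vx;y_m|\mA,\vs).
\]
For a uniformly chosen row $\va$, put $z=\va\T\vx$ and $z_0=\va\T\vs$, and let $y$ be its output. Replacing the conditional distribution of $y_m$ by $P_{y|z_0}$ can only increase the average divergence from $W_{z_m}$. Therefore
\begin{equation}\label{rowbound}
\frac1M\sum_mI(\vx;y_m|\mA,\vs)\le\E[D(W_z\|W_*)]-D(P_{z_0,y}\|P_{z_0}\otimes W_*).
\end{equation}

Given the unordered non-zero values and $\va$, a linear combination of $z_0$ and $z$ has the form $\sum_pc_pa_{\pi(p)}$. Here $\pi$ is a uniform permutation and at most $k$ coefficients are non-zero. By~\eqref{dense}, its mean is $o(1)$ and its variance is $\sum_pc_p^2+o(1)$, in probability. We may thus truncate to $|c_p|\le R/\sqrt{k}$, with an error that vanishes as $R\to\infty$. If the variance is bounded away from zero, the combinatorial central limit theorem~\cite{Bolthausen} bounds the Kolmogorov distance to a Gaussian by $C\sum_p|c_p|^3\,N^{-1}\sum_n|a_n|^3$. This is $o(1)$ in probability by~\eqref{dense}. Consequently $(z_0,z,y)\Rightarrow(Z_0,Z,Y)$.

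Moreover,
\[
\E z^2\le\frac{P}{N}\E\|\va\|^2+\frac{kP}{N(N-1)}\E\Big(\sum_na_n\Big)^2\to P,
\]
so $z^2$ is uniformly integrable. The first term on the right of~\eqref{rowbound} therefore converges. By lower semicontinuity and~\eqref{Irep}, the limit superior of~\eqref{rowbound} is at most $\Io(v)$. This proves the first claim.

Suppose that $\|\xh-\vx\|\pto0$, and fix $\eta>0$. The $k$ largest amplitudes of $\xh$ cover $(1-\eta)k$ indices of $\cS$ w.h.p. If $\xh$ were independent of $\vx$, this event would have probability at most $2^ke^{-(1-\eta)kL}$. Data processing gives $I(\vx;\vy|\mA)\ge(1-\eta-o(1))kL$. Hence $\min F_\delta\ge1$, which means $\delta\ge\dIT$. \hfill$\blacksquare$

\section{Sparse Projections of an Isotropic Row}\label{app_tools}
\subsection{Overview}
This appendix uses only Assumption~\ref{as_x} and~\eqref{iso}. The row $\va$ is independent of all other variables, and $\Ea$ integrates over $\va$ alone. For $\vs\in\mathbb{R}^N$, put
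\begin{equation}
\cE(\vs)=\exp\big(\ii\,\va\T\vs+\|\vs\|^2/2\big).
\end{equation}
Its mean would be $1$ for a Gaussian row. Since $\Ea(\va\T\vd)^2=\|\vd\|^2$, the map $\vs\mapsto\cE(\vs)$ is Lipschitz into $L^2$ on every ball of fixed radius. For any complex function $f$ of $\va$, Bessel's inequality and its analogue for $\va\circ\va$ give
\begin{equation}\label{bessel}
\|\Ea[\va f]\|^2\le\Ea|f|^2,\qquad \sum_n|\Ea[(a_n^2-1)f]|^2\le\|\mathrm{Cov}(\va\circ\va)\|\,\Ea|f|^2.
\end{equation}

Lemma~\ref{lem_CLT} shows that all projections within a random support are Gaussian. Lemmas~\ref{lem_list} and~\ref{lem_decomp} turn this into a statement about arbitrary posterior distributions. Lemma~\ref{lem_linear} evaluates the mean of a matched filter.

\subsection{Uniform Central Limit Theorem}
\begin{lemma}\label{lem_CLT}
For fixed $R$, let $\Delta_R(\cS)$ be the supremum of $|\Ea\cE(\vs)-1|$ over all $\vs$ supported on $\cS$ with $\max_n|s_n|\le R/\sqrt{k}$. Then $\Delta_R(\cS)\pto0$.
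\end{lemma}
\begin{IEEEproof}
Fix $\eta\in(0,1)$ and coefficients $c_1,\ldots,c_k\in\eta\mathbb{Z}\cap[-R,R]$. Draw the indices $n_1,\ldots,n_k$ of $\cS$ one at a time, and start from $\vs_0=\boldsymbol{0}$. Call step $p$ good if
\[
|\Ea[a_{n_p}\cE(\vs_{p-1})]|\le\eta/\sqrt{k},\qquad|\Ea[(a_{n_p}^2-1)\cE(\vs_{p-1})]|\le\eta.
\]
At a good step, obtain $\vs_p$ from $\vs_{p-1}$ by placing $c_p/\sqrt{k}$ at index $n_p$. At a bad step, put $\vs_p=\vs_{p-1}$.

By~\eqref{bessel} and~\eqref{iso}, at most $e^{R^2}(k+o(N))/\eta^2$ choices of $n_p$ make step $p$ bad. The conditional probability of a bad step is thus at most some deterministic $\epsilon_N\to0$. The probability that some coefficient sequence has more than $\eta k$ bad steps is at most $(2R/\eta+1)^k2^k\epsilon_N^{\eta k}\to0$.

For $|t|\le1$, we have $e^{\ii ta+t^2/2}=1+\ii ta-t^2(a^2-1)/2+O(|t|^3(1+|a|^3))$. A good step therefore changes $\Ea\cE(\vs_p)$ by $O(\eta/k+k^{-3/2})$, so that $|\Ea\cE(\vs_k)-1|=O(\eta)+o(1)$. W.h.p., every $\vs$ in the supremum is within distance $\eta+R\sqrt{\eta}$ of one of the vectors $\vs_k$. Use the Lipschitz property and let $\eta\to0$.
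\end{IEEEproof}

Choose $R_N\to\infty$ so slowly that w.h.p.\ both of the following hold:
\begin{itemize}
\item $\Delta_{R_N}(\cS)\le1/R_N$;
\item the empirical distribution of $\{\sqrt{k}x_n:n\in\cS\}$ is within quadratic Wasserstein distance $1/R_N$ of the distribution of $U$.
\end{itemize}
Such a signal is called \emph{typical}. For typical $\vx$, let
\[
\cV_R(\vx)=\{\vs:|s_n|\le R(|x_n|+k^{-1/2})1(n\in\cS)\text{ for all }n\},
\]
and let $\cV_R$ be the union of these sets over typical $\vx$.

The values $kx_n^2$ are uniformly integrable under their empirical distribution. Hence the vectors in $\cV_R$ have bounded norm and their largest amplitude is $o(1)$. Clipping them at $R'/\sqrt{k}$ changes them in norm by an amount that vanishes as $N\to\infty$ and then $R'\to\infty$. Applying the first condition to clipped linear combinations gives the following property.
\begin{itemize}
\item[(G)] Fix $R$ and $l$. For any sequence of typical $\vx$ and any $\vs_1,\ldots,\vs_l\in\cV_R(\vx)$ with convergent Gram matrix, $(\va\T\vs_j)_{j\le l}$ converges in distribution to the centered Gaussian vector with the limiting covariance. The squares $(\va\T\vs_j)^2$ are uniformly integrable.
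\end{itemize}
The last claim holds because the second moments converge as well. Since the sequences in (G) are arbitrary, a subsequence argument makes its consequences uniform in $\vx$ and $\vs_j$.

\subsection{Correlation Reveals the Support}
\begin{lemma}\label{lem_list}
For all $R,c_0>0$, there is $c_1>0$ such that the following holds for every $\epsilon\in(0,1/2)$ and all sufficiently large $N$. To each function $f$ of $\va$ with $|f|\le1$, one can assign a family $\mathfrak{T}(f)$ of at most $e^{3\epsilon kL}$ index sets such that, if $\vs\in\cV_R$ and
\[
|\Ea[f\cdot(\cE(\vs)-1)]|\ge c_0,
\]
then some $\cT\in\mathfrak{T}(f)$ lies in the support of $\vs$ and satisfies $\|\vs_{\cT}\|\ge c_1$.
\end{lemma}

It is essential that $c_1$ does not depend on $\epsilon$.

\begin{IEEEproof}
Put $\Phi(\vs)=\Ea[f\cE(\vs)]$. Then $\nabla\Phi(\vs)=\Ea[f\cdot(\ii\va+\vs)\cE(\vs)]$. By~\eqref{bessel}, $\|\nabla\Phi\|$ is bounded on every ball of fixed radius, uniformly in $f$ and $N$. Let $R_0$ bound the norms in $\cV_R$, and let $C_0$ bound $\|\nabla\Phi\|$ on the ball of radius $R_0$. Set
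\[
c_1=\frac{c_0}{2C_0},\qquad\eta=\frac{c_0}{2(R_0+1)}.
\]

\emph{Step 1: the family.} A fingerprint is a vector $\vs'$ with at most $2\epsilon k$ non-zero elements, all in $\mathbb{Z}/(L\sqrt{k})$, and with $\|\vs'\|\le R_0/\epsilon$. There are at most $e^{(2\epsilon+o(1))kL}$ supports and $(CL)^k$ fingerprints per support. The list of a fingerprint is
\[
\mathcal{L}(\vs')=\{n:|[\nabla\Phi(\vs')]_n|>\eta/\sqrt{k}\}.
\]
It has $O(k)$ elements. Let $\mathfrak{T}(f)$ consist of all subsets of all lists. Since $L\to\infty$, its size is at most $e^{3\epsilon kL}$ for large $N$.

\emph{Step 2: sparsification.} Let $\vs\in\cV_R(\vx)$ satisfy $|\Phi(\vs)-\Phi(\boldsymbol{0})|\ge c_0$. There is a point $\vs_0$ on the segment from $\boldsymbol{0}$ to $\vs$ with $|\nabla\Phi(\vs_0)\T\vs|\ge c_0$. We claim that some fingerprint $\vs'$ satisfies
\begin{equation}\label{sparsify}
|\{\nabla\Phi(\vs')-\nabla\Phi(\vs_0)\}\T\vd|\le\eta\quad\text{for all restrictions $\vd$ of $\vs$}.
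\end{equation}

Fix a large integer $l$. In this step, $C$ may depend on $\epsilon$ but not on $l$. Generate $\vs_1,\ldots,\vs_l$ independently: keep each element of $\vs_0$ with probability $\epsilon$, divide it by $\epsilon$, and round it toward zero to the grid. Put $\boldsymbol{\zeta}_j=\vs_j-\vs_0$. Before rounding, $\boldsymbol{\zeta}_j\T\boldsymbol{\zeta}_{j'}$ has mean zero and variance at most $R_0^2\max_ns_n^2/\epsilon^2=o(1)$ for $j\ne j'$. Rounding moves each vector by at most $1/L$. We can therefore fix an outcome in which every $\vs_j$ is a fingerprint and all these inner products are $o(1)$. The Gram matrix of $\{\boldsymbol{\zeta}_j\}$ then has norm at most $C$, so that
\begin{equation}\label{ortho}
\sum_{j\le l}|\boldsymbol{\zeta}_j\T\boldsymbol{u}|\le C\sqrt{l}\,\|\boldsymbol{u}\|\quad\text{for all }\boldsymbol{u}.
\end{equation}

Suppose that each $\vs_j$ violates~\eqref{sparsify} with some restriction $\vd_j$. Write $\partial_{\vd}\cE(\boldsymbol{u})=(\ii\va+\boldsymbol{u})\T\vd\,\cE(\boldsymbol{u})$, and put
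\[
\psi_j=\partial_{\vd_j}\cE(\vs_j)-\partial_{\vd_j}\cE(\vs_0).
\]
Then $|\Ea[f\psi_j]|>\eta$ for all $j$. Aligning the phases and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{halasz}
(l\eta)^2\le\sum_{j,j'}\big|\Ea[\psi_j\overline{\psi_{j'}}]\big|.
\end{equation}

For a Gaussian row, $\Ea[\cE(\boldsymbol{u})\overline{\cE(\boldsymbol{u}')}]=e^{\boldsymbol{u}\T\boldsymbol{u}'}$. Differentiate this identity and apply (G). For vectors in $\cV_{R/\epsilon}(\vx)$, we obtain
\[
\Ea\big[\partial_{\vd}\cE(\boldsymbol{u})\,\overline{\partial_{\vd'}\cE(\boldsymbol{u}')}\big]=\{\vd\T\vd'+(\vd\T\boldsymbol{u}')(\boldsymbol{u}\T\vd')\}e^{\boldsymbol{u}\T\boldsymbol{u}'}+o(1).
\]
The main term depends on $\boldsymbol{u}$ only through $\boldsymbol{u}\T\boldsymbol{u}'$ and $\boldsymbol{u}\T\vd'$. Comparing $\boldsymbol{u}=\vs_j$ with $\boldsymbol{u}=\vs_0$ gives
\[
\big|\Ea[\psi_j\overline{\psi_{j'}}]\big|\le C\big(|\boldsymbol{\zeta}_j\T\vs_{j'}|+|\boldsymbol{\zeta}_j\T\vs_0|+|\boldsymbol{\zeta}_j\T\vd_{j'}|\big)+o(1).
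\]
By~\eqref{ortho}, the right-hand side of~\eqref{halasz} is at most $Cl^{3/2}+o(1)$. This is a contradiction for $l>C^2/\eta^4$, which proves the claim.

\emph{Step 3: conclusion.} Let $\cT$ be the intersection of $\mathcal{L}(\vs')$ with the support of $\vs$, and put $\vd=\vs-\vs_{\cT}$. Since $\vd$ is $k$-sparse and vanishes on the list, $|\nabla\Phi(\vs')\T\vd|\le\eta R_0$. By~\eqref{sparsify},
\[
c_0\le|\nabla\Phi(\vs_0)\T\vs|\le C_0\|\vs_{\cT}\|+\eta R_0+\eta.
\]
Hence $\|\vs_{\cT}\|\ge c_1$.
\end{IEEEproof}

\subsection{Decomposition of the Posterior}
Put $\xb=Q(\vx)$ if $\vx$ is typical, and $\xb=\boldsymbol{0}$ otherwise. For large $N$, we have $\|\xb\|^2\le P+1$. Furthermore, $\E\|\xb-\vx\|^2\to0$ and $H(\xb)=(1+o(1))kL$.

\begin{lemma}\label{lem_decomp}
There is a sequence $\beta_N\to0$ with the following property. For any observation $\cO$ jointly distributed with $\vx$, there are a message $\Xi=\Xi(\vx,\cO)$ with at most $e^{\beta_NkL}$ values and a partition $\cK\cup\cD$ of the support of $\xb$, such that $\xb_{\cK}$ is a function of $(\cO,\Xi)$ and
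\begin{equation}\label{condCLT}
\E\,\Ea\big|\E[\cE(\theta\xb_{\cD})\,|\,\cO,\Xi,\va]-1\big|^2\to0
\end{equation}
for every rational $\theta$.
\end{lemma}
\begin{IEEEproof}
Fix a finite set $\Theta$ of non-zero rationals and $\kappa>0$. Let $C_1$ be a constant with $|\cE(\theta\xb_{\cD})-1|\le C_1$ for all $\theta\in\Theta$ and all $\cD$. Start with an empty message and $\cK=\emptyset$.

Suppose that the left-hand side of~\eqref{condCLT} exceeds $\kappa$ for some $\theta\in\Theta$. Let $f$ be the complex conjugate of $\E[\cE(\theta\xb_{\cD})|\cO,\Xi,\va]-1$. It is a function of $\va$ determined by $(\cO,\Xi)$. The random variable
\[
X=\Ea[f\cdot(\cE(\theta\xb_{\cD})-1)]
\]
satisfies $\E X>\kappa$ and $|X|\le C_1^2$. Thus $|X|\ge\kappa/2$ holds with probability at least $\kappa/(2C_1^2)$.

On this event $\vx$ is typical, and Lemma~\ref{lem_list} applies to $f/C_1$ and $\theta\xb_{\cD}$. It gives a set $\cT\subset\cD$ in $\mathfrak{T}(f/C_1)$ with $\|\xb_{\cT}\|\ge c_2$, where $c_2>0$ is independent of $\epsilon$. Append to $\Xi$ a flag, the index of $\cT$ in the family, and the values of $\xb$ on $\cT$. Then move $\cT$ from $\cD$ to $\cK$. Off the event, append only a flag. This round multiplies the number of messages by at most $e^{(3\epsilon+o(1))kL}$.

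Each round lowers $\E\|\xb_{\cD}\|^2\le P+1$ by at least $c_2^2\kappa/(2C_1^2)$. The procedure therefore stops within a number of rounds that is bounded independently of $\epsilon$, $N$, and $\cO$. For small $\epsilon$, the final message has at most $e^{\kappa kL}$ values, and the left-hand side of~\eqref{condCLT} is at most $\kappa$ for all $\theta\in\Theta$. This holds for all $N$ beyond a bound that does not depend on $\cO$. Finally, let $\kappa\to0$ and let $\Theta$ exhaust the non-zero rationals, sufficiently slowly in $N$.
\end{IEEEproof}

\subsection{Linear Response}
\begin{lemma}\label{lem_linear}
For $j\in\{0,1\}$, let $[\vs_j]_n=\varphi_{j,n}(\sqrt{k}x_n)/\sqrt{k}$, with deterministic functions satisfying $|\varphi_{j,n}(u)|\le C|u|$. Suppose that $\vs_0$ and $\vs_1$ have disjoint supports, $\|\vs_0\|^2\pto P-v$, and $\|\vs_1\|^2\pto v>0$. Let $\bar h$ be bounded and almost surely continuous at $(Z_0,Z_1)$, with $\E[\bar h]=\E[Z_0\bar h]=0$. Put $\lambda=\E[Z_1\bar h]/v$. Then
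\[
\big\|\Ea[\va\,\bar h(\va\T\vs_0,\va\T\vs_1)]-\lambda\vs_1\big\|_{(k)}\pto0.
\]
\end{lemma}
\begin{IEEEproof}
We first show, for $\vs=\theta_0\vs_0+\theta_1\vs_1$ with fixed $\theta_0$ and $\theta_1$, that
\begin{equation}\label{response}
\|\Ea[\va\cE(\vs)]-\Ea[\va]-\ii\vs\|_{(k)}\pto0.
\end{equation}
By~\eqref{bessel} and the Lipschitz property, we may clip $\vs$ so that $|s_n|\le R/\sqrt{k}$. Assign independent copies of $U$ to all $N$ indices in advance. Draw $\cS$ in $l$ consecutive groups of nearly equal size. Let $\boldsymbol{u}_j$ be the restriction of $\vs$ to group $j$, and put $\boldsymbol{u}_{<j}=\sum_{j'<j}\boldsymbol{u}_{j'}$. Then
\[
\cE(\vs)-1-\sum_j\cE(\boldsymbol{u}_{<j})\,\ii\va\T\boldsymbol{u}_j=\sum_j\cE(\boldsymbol{u}_{<j})\{\cE(\boldsymbol{u}_j)-1-\ii\va\T\boldsymbol{u}_j\}.
\]
By (G), the terms on the right are asymptotically orthogonal, and each has squared $L^2$ norm $O(l^{-2})+o(1)$. By~\eqref{bessel}, up to an error of norm $O(l^{-1/2})+o(1)$, the vector in~\eqref{response} equals
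\[
\ii\sum_j\boldsymbol{G}_j\boldsymbol{u}_j,\qquad\boldsymbol{G}_j=\Ea[\va\va\T(\cE(\boldsymbol{u}_{<j})-1)].
\]
We have $\|\boldsymbol{G}_j\|\le C$. It remains to prove $\|\boldsymbol{G}_j\boldsymbol{u}_j\|_{(k)}\pto0$ for fixed $l$.

Let $\nu$ be the largest modulus of an element of $\boldsymbol{G}_j$. We claim that $\nu\pto0$. By the fourth-moment bound, each product $a_na_{n'}$ may be clipped at a large constant, at the cost of a uniformly small error. Apply Lemma~\ref{lem_list} to these $N^2$ functions after rescaling. If $\vx$ is typical and $\nu$ exceeds a fixed level, then $\cS$ contains one of $N^2e^{3\epsilon kL}$ fixed sets, each of size at least $c_1^2k/R^2$. A fixed set $\cT$ lies in $\cS$ with probability at most $e^{-|\cT|L}$. Since $\log N=o(kL)$, the union bound tends to zero for small $\epsilon$.

Now condition on the assigned values and on the earlier groups, which fixes $\boldsymbol{G}_j$. Group $j$ is sampled without replacement from at least $N-k$ indices, so $\|\E\boldsymbol{u}_j\|^2=O(k/N)$. The mean of a convex function of a sample sum does not decrease if we sample with replacement instead~\cite[Theorem~4]{Hoeffding}. Applying this to the real and imaginary parts of each element gives
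\[
\E\|\boldsymbol{G}_j(\boldsymbol{u}_j-\E\boldsymbol{u}_j)\|_4^4\le C\sum_n\bigg\{\frac{1}{kN}\sum_{n'}|[\boldsymbol{G}_j]_{nn'}|^4+\Big(\frac1N\sum_{n'}|[\boldsymbol{G}_j]_{nn'}|^2\Big)^2\bigg\}\le C\Big(\frac{\nu^2}{k}+\frac1N\Big).
\]
Since $\|\cdot\|_{(k)}\le k^{1/4}\|\cdot\|_4$, this proves~\eqref{response}.

For a trigonometric polynomial $p(z_0,z_1)$, it follows that $\Ea[\va p]$ equals
\[
\E[p]\,\Ea[\va]+\E[\partial_0p]\,\vs_0+\E[\partial_1p]\,\vs_1
\]
up to $o(1)$ in $\|\cdot\|_{(k)}$, where $\E$ refers to $(Z_0,Z_1)$. Choose $p$ with $\E|p-\bar h|^2\le\eta^2$. By (G) and~\eqref{bessel}, replacing $\bar h$ by $p$ costs at most $\eta+o(1)$. By Gaussian integration by parts, each of $|\E p|$, $\sqrt{P-v}\,|\E\partial_0p|$, and $\sqrt{v}\,|\E\partial_1p-\lambda|$ is at most $\eta$. Since $\|\Ea[\va]\|\le1$, letting $\eta\to0$ completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm_Bayes}}\label{app_Bayes}
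\subsection{Formulation}
Apply Lemma~\ref{lem_decomp} to $\cO=(\mA,\vy)$, and put $\hat v=\max\{P-\|\xb_{\cK}\|^2,0\}$. For typical $\vx$,
\begin{equation}\label{energy}
\|\xb_{\cD}\|^2=\hat v+o(1),\qquad|\cD|/k\le\alpha(\hat v)+o(1).
\end{equation}
The second relation holds because $|\cD|$ non-zero elements have at least the power of the $|\cD|$ weakest ones.

Pass to any subsequence along which $\hat v\Rightarrow V$ for some random variable $V\in[0,P]$. Given $V$, let $(Z_0,Z_1,Y)$ be the scalar model with $v=V$, and let $Z_1'$ be a conditionally independent copy of $Z_1$. We prove
\begin{equation}\label{lower}
\liminf\frac{I(\vx;\cO)}{kL}\ge\E[F_\delta(V)].
\end{equation}

\subsection{Entropy of a Posterior Sample}
Draw $\xb'_{\cD}$ from the conditional distribution of $\xb_{\cD}$ given $(\cO,\Xi)$, conditionally independently of $\vx$. Put $\Psi=(\xb_{\cK},\xb'_{\cD})$. Then
\begin{align}
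H(\xb|\cO)&\le\beta_NkL+H(\Psi|\cO,\Xi)=\beta_NkL+H(\Psi|\vx,\cO,\Xi)\nonumber\\
&\le\beta_NkL+H(\Psi|\vx)-I(\Psi;\cO|\vx).\label{chain}
\end{align}
Given $\vx$, the vector $\xb_{\cK}$ takes at most $2^k$ values. By~\eqref{count} and~\eqref{energy},
\begin{equation}\label{ent}
H(\Psi|\vx)\le(\E[\alpha(V)]+o(1))kL.
\end{equation}
The pairs $(\va_m,y_m)$ are independent given $\vx$, so
\[
I(\Psi;\cO|\vx)\ge\sum_mI(\Psi;\va_m,y_m|\vx).
\]
Let $\mu$ be uniform on $\{1,\ldots,M\}$, and let $(\va,y)$ be a new measurement of $\vx$. Define the distributions
\begin{align*}
\mathsf{P}_N&=\mathrm{Law}(\hat v,\ \va_\mu\T\xb_{\cK},\ \va_\mu\T\xb'_{\cD},\ y_\mu),\\
\mathsf{Q}_N&=\mathrm{Law}(\hat v,\ \va\T\xb_{\cK},\ \va\T\xb'_{\cD},\ y).
\end{align*}
The quantity $I(\Psi;\va_m,y_m|\vx)$ is the relative entropy between the distributions of $(\vx,\Psi,\va_m,y_m)$ and $(\vx,\Psi,\va,y)$. By data processing and convexity,
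\begin{equation}\label{KL}
I(\Psi;\cO|\vx)\ge M\,D(\mathsf{P}_N\|\mathsf{Q}_N).
\end{equation}

\emph{Limit of $\mathsf{P}_N$.} Replacing $\xb'_{\cD}$ by $\xb_{\cD}$ does not change $\mathsf{P}_N$. Fix a bounded continuous test function. Given $\vx$ and a fixed partition of the support, its values on the $M$ rows are i.i.d. By Hoeffding's inequality, their mean deviates from its expectation by more than $\eta$ with probability at most $2e^{-c\eta^2M}$. There are at most $2^k$ partitions, and $M/k\to\infty$. Hence the deviation tends to zero in probability, uniformly over partitions. By (G), $\mathsf{P}_N\Rightarrow\mathrm{Law}(V,Z_0,Z_1,Y)$.

\emph{Limit of $\mathsf{Q}_N$.} By (G), $(\hat v,\va\T\xb_{\cK},y)\Rightarrow(V,Z_0,Y)$. By~\eqref{condCLT} and~\eqref{energy}, for rational $\theta$,
\[
\E\Big|\E\big[e^{\ii\theta\va\T\xb'_{\cD}}\,\big|\,\vx,\cO,\va,y\big]-e^{-\theta^2\hat v/2}\Big|\to0.
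\]
The distributions $\mathsf{Q}_N$ are tight, so characteristic functions identify their limit as $\mathrm{Law}(V,Z_0,Z_1',Y)$.

The relative entropy between the two limits is $I(Z_1;Z_0,Y|V)=\E[\Io(V)]$. Lower semicontinuity and \eqref{chain}--\eqref{KL} give
\[
\limsup\frac{H(\xb|\cO)}{kL}\le\E[\alpha(V)-\delta\Io(V)].
\]
Since $I(\vx;\cO)\ge H(\xb)-H(\xb|\cO)$, this proves~\eqref{lower}.

\subsection{Proof of (a), (b), and (c)}
We have $I(\vx;\cO)=I(\vx;\vy|\mA)$. Theorem~\ref{thm_converse} and~\eqref{lower} therefore prove (a). They also show that $V$ minimizes $F_\delta$ almost surely. Since the subsequence was arbitrary,
\begin{equation}\label{vhat}
v_--o(1)\le\hat v\le v_++o(1)\quad\text{w.h.p.}
\end{equation}
For (c), list the values of $\xb_{\cK}$ over all possible messages. The true message gives $\|\xb_{\cK}-\vx\|^2=\hat v+o(1)$ w.h.p.

For (b), put $\boldsymbol{m}=\E[\xb_{\cD}|\cO,\Xi]$. Additional information cannot increase the minimum error, so
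\[
\mmse_N\ge\E\|\xb_{\cD}\|^2-\E\|\boldsymbol{m}\|^2-o(1).
\]
By (G), the $L^2$ distance between $\va\T\xb_{\cD}$ and $\theta^{-1}\mathrm{Im}\,\cE(\theta\xb_{\cD})$ is $O(\theta^2)+o(1)$ for small fixed $\theta$. Take conditional expectations given $(\cO,\Xi,\va)$, use~\eqref{condCLT}, and let $\theta\to0$ through the rationals. This gives $\E\|\boldsymbol{m}\|^2=\E(\va\T\boldsymbol{m})^2\to0$. Now (b) follows from~\eqref{energy} and~\eqref{vhat}.

\subsection{Proof of (d)}
We may assume $\beta_N\ge1/L$. Set aside $M'=\lceil\sqrt{\beta_N}\,kL\rceil$ rows, and apply (c) to the remaining rows, for which $\delta$ is unchanged. The list has at most $e^{\beta_NkL}$ members. Each member is $k$-sparse and has squared norm at most $P+1$.

Since $J(P)>0$, there is a bounded continuous function $h$ with $\E[h(Y)]=0$ and $\E[Zh(Y)]=P$. Apply Lemma~\ref{lem_linear} with $\vs_0=\boldsymbol{0}$, $\vs_1=\vx$, and $\bar h=\int h\,dW_{z_1}$. It gives $\E[h(y)\va\T\vs|\vx]=\vx\T\vs+o(1)$ in probability, uniformly over $k$-sparse $\vs$ of bounded norm.

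Let $[\cdot]_R$ denote clipping to $[-R,R]$, with $R=\beta_N^{-1/8}$. Clipping $\va\T\vs$ changes the above expectation by $O(1/R)$. Choose $\xh$ to minimize
\[
\|\vs\|^2-\frac{2}{M'}\sum_mh(y_m)[\va_m\T\vs]_R
\]
over the list, where the sum runs over the reserved rows. Since $M'/R^2\gg\beta_NkL$, Hoeffding's inequality shows that this score equals $\|\vs-\vx\|^2-\|\vx\|^2+o(1)$ uniformly over the list, w.h.p. Thus $\|\xh-\vx\|^2\le v_++o(1)$ w.h.p. Since $\xh$ is bounded and $\|\vx\|^2$ is uniformly integrable, (d) follows. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm_alg}}\label{app_alg}
\subsection{State Evolution}
The row $\va$ satisfies~\eqref{iso}, so Appendix~\ref{app_tools} applies. Suppose that $M_r/(kL)\to\delta_r/B$.

For a profile $\tau\in(0,\infty]^B$, let $\vx^\tau$ keep the elements of $\vx$ in block $i$ that satisfy $\sqrt{k}|x_n|>\tau_i$. Define
\begin{equation}\label{profile}
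v_i=\E[U^21(|U|\le\tau_i)],\qquad\bar v_r=\frac1b\sum_{i=r-b+1}^rv_i,\qquad\chi_i=\frac{1}{2b}\sum_{r\ni i}\delta_rJ(\bar v_r),
\end{equation}
where $\chi_i$ is needed only if $v_i>0$.

We say that $\xh$ \emph{tracks} $\tau$ if there are $c>0$ and a vector $\vx^*$ with the following properties:
\begin{itemize}
\item $\vx^*$ is a function of $\vx$ and the auxiliary measurements used so far, and $\|\vx^*-\vx^\tau\|\pto0$;
\item w.h.p., $\xh$ and $\vx^*$ are $O(k)$-sparse and $\|\xh-\vx^*\|\le e^{-cL}$.
\end{itemize}
In this case $\|\xh-\vx\|^2\pto B^{-1}\sum_iv_i$. The initial value $\xh=\boldsymbol{0}$ tracks $\tau_i=\infty$.

\begin{lemma}\label{lem_step}
Suppose that $\xh$ tracks $\tau$. For each active block $i$, suppose that
\[
v_i>0,\qquad\chi_i^{-1/2}<\tau_i'<\tau_i,\qquad\Pr(|U|=\tau_i')=0.
\]
Put $\tau_i'=\tau_i$ for the other blocks. Then one iteration with thresholds $\tau_i'$ and suitable $(h_r,\lambda_r,\eta)$ produces an estimate that tracks $\tau'$.
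\end{lemma}
\begin{IEEEproof}
Only indices in active blocks, and the windows that contain them, are considered.

\emph{Step 1: parameters.} In the scalar model with $v=\bar v_r$, the function $h^\circ=\E[Z_1|Z_0,Y]/v$ satisfies
\[
\E[h^\circ]=\E[Z_0h^\circ]=0,\qquad\E[(h^\circ)^2]=\E[Z_1h^\circ]/v=J(v).
\]
Approximate $h^\circ$ in $L^2$ by a bounded Lipschitz function. Subtract a small constant and a small multiple of $\tanh z_0$ to restore the first two identities. This gives $h_r$ such that both $\lambda_r=\E[Z_1h_r]/v$ and $\E[h_r^2]$ are within $\eta$ of $J(\bar v_r)$. The margin $\eta$ is a sufficiently small constant.

\emph{Step 2: reference statistics.} Let $T_n^*$ and $\tilde T_n^*$ be the statistics computed with $\vx^*$ in place of $\xh$. Condition on $\vx$ and the earlier auxiliary measurements. The main rows and the new auxiliary rows retain their distributions. The two statistics are therefore sums of independent terms, with a common mean $\mu_n$.

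Apply Lemma~\ref{lem_linear} to the restrictions of $\sqrt{B/b}\,\vx^\tau$ and $\sqrt{B/b}\,(\vx-\vx^\tau)$ to window $r$, with $\bar h=\int h_r(z_0,y)W_{z_0+z_1}(dy)$. By~\eqref{bessel} and the Lipschitz property of $h_r$, the difference between $\vx^*$ and $\vx^\tau$ is negligible. Hence
\begin{equation}\label{mean}
\|k^{-1/2}\boldsymbol{\mu}-(\vx-\vx^\tau)\|_{(k)}\pto0.
\end{equation}

Let $\cH$ consist of the indices $n$ such that $|\mu_n|>\eta$ or $\E[(a_n^2-1)h_r^2]>\eta$ for some $r$. Here $h_r$ is evaluated with $\vx^*$ on a new measurement of type $r$ generated from $\va$. By~\eqref{bessel} and $\|\mathrm{Cov}(\va\circ\va)\|=O(k)$, we have $|\cH|=O(k)$.

The summands of both statistics are bounded by $C/(\sqrt{k}L)$, and both variances are $O(1/L)$. For $n\notin\cH$ in block $i$, property (G), \eqref{stat}, and~\eqref{profile} give, w.h.p.,
\[
\mathrm{Var}(T_n^*)\le\frac{1+O(\eta)}{2\chi_iL}.
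\]
Recall that $\chi_i\tau_i'^2>1$. For small $\eta$, Bernstein's inequality gives some $c'>0$ such that
\begin{align}
\Pr(|T_n^*|>\tau_i'-4\eta)&\le e^{-(1+c')L}&&(n\notin\cH),\label{tail1}\\
\Pr(|T_n^*-\mu_n|>\eta\text{ or }|\tilde T_n^*-\mu_n|>\eta)&\le e^{-c'L}&&(n\in\cH).\label{tail2}
\end{align}

\emph{Step 3: the new reference vector.} Update $\vx^*$ by
\begin{equation}\label{oracle}
x_n^*\leftarrow x_n^*+k^{-1/2}\,1(n\in\cH)\,\phi_{\tau_i'}(\tilde T_n^*).
\end{equation}
The result is $O(k)$-sparse and does not use the main rows. The conditional mean of $\sum_{n\in\cH}(\tilde T_n^*-\mu_n)^2$ is $O(k/L)$. By~\eqref{mean}, the vector $(k^{-1/2}\tilde T_n^*)$ is thus within $o(1)$ of $\vx-\vx^\tau$ on $\cH$, in probability. Also by~\eqref{mean}, $\cH$ contains all but $o(k)$ indices in the support of $\vx^{\tau'}-\vx^\tau$.

The function $\phi_{\tau_i'}$ tends to hard thresholding and satisfies $|\phi_{\tau_i'}(t)|\le|t|$, and $|U|$ has no atom at $\tau_i'$. By uniform integrability, the increment in~\eqref{oracle} is within $o(1)$ of $\vx^{\tau'}-\vx^\tau$ in probability. Hence the new $\vx^*$ satisfies $\|\vx^*-\vx^{\tau'}\|\pto0$.

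\emph{Step 4: comparison.} We use the restricted isometry theorem for bounded isotropic rows~\cite{RV}, \cite[Theorem~12.31]{FR}: if $M''\ge Ck\log^4N$, then w.h.p.\ $M''$ independent copies of $\va$ satisfy $\sum_m(\va_m\T\vs)^2\le2M''\|\vs\|^2$ for all $k$-sparse $\vs$.

Add independent rows to reach this number, and apply the bound to each window. Since $\log^4N=e^{o(L)}$, w.h.p.\ $\|\mA\vs\|\le e^{o(L)}\sqrt{M}\|\vs\|$ for all $O(k)$-sparse $\vs$. By duality, $\|\mA\T\boldsymbol{f}\|_{(k)}\le e^{o(L)}\sqrt{M}\|\boldsymbol{f}\|$ for all $\boldsymbol{f}$. Since $h_r$ is Lipschitz and $\xh$ tracks $\tau$,
\begin{equation}\label{perturb}
\|\boldsymbol{T}-\boldsymbol{T}^*\|_{(k)}+\|\tilde{\boldsymbol{T}}-\tilde{\boldsymbol{T}}^*\|_{(k)}\le\sqrt{k}\,e^{-cL+o(L)}.
\end{equation}

Call $n$ exceptional if $|T_n-T_n^*|>\eta$, or if the event in~\eqref{tail1} or~\eqref{tail2} that applies to $n$ occurs. By Markov's inequality and~\eqref{perturb}, there are at most $ke^{-c''L}$ exceptional indices w.h.p., for some $c''>0$. We compare the increments in~\eqref{update} and~\eqref{oracle}.
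\begin{itemize}
\item If $n$ is exceptional, they differ by at most $2L/\sqrt{k}$.
\item If $n\notin\cH$ is not exceptional, then $|T_n|\le\tau_i'-3\eta$ and both vanish.
\item If $n\in\cH$ is not exceptional, then $\phi_{\tau_i'}(\tilde T_n^*)\ne0$ implies $|T_n|>\tau_i'-3\eta$. Since $\phi_{\tau_i'}$ is $O(L)$-Lipschitz, the increments differ by at most $CL|\tilde T_n-\tilde T_n^*|/\sqrt{k}$.
\end{itemize}
By~\eqref{perturb}, the new $\xh$ is $O(k)$-sparse and within $e^{-cL}$ of the new $\vx^*$ w.h.p., for a smaller $c>0$.
\end{IEEEproof}

\subsection{Uncoupled Matrix}
Take $\delta'<\delta_1<\delta$, and use $\lfloor\delta_1kL\rfloor$ main rows. While $v_1>0$, there are non-atoms $\tau'$ of $|U|$ with
\[
\frac{2}{\delta_1J(v_1)}<\tau'^2\le\frac{2}{\delta'J(v_1)}.
\]
We apply Lemma~\ref{lem_step} with such a threshold, unless the current threshold is already at most $\tau'$. Since $J$ is non-increasing, the errors are bounded by the iterates, started at $P$, of the map
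\[
v\mapsto\E\big[U^21\big(U^2\le2/(\delta'J(v))\big)\big].
\]
This map is monotone in $v$ and upper semicontinuous in $(v,\delta')$. The limit of its iterates is therefore zero or satisfies~\eqref{vAMP} with $\delta'$ in place of $\delta$. Again by upper semicontinuity, this limit is below $v_{\mathrm{AMP}}+\epsilon$ when $\delta'$ is close to $\delta$. Finitely many iterations suffice, and the remaining rows are divided among their auxiliary groups. This proves (a).

\subsection{Windowed Matrix}
\emph{Choice of parameters.} Choose $\delta''<\delta$ and $v_{\min}>0$, and let $v_*$ be the largest minimizer of $F_{\delta''}$ on $[v_{\min},P]$. By continuity, $v_*<v_++\epsilon$ if $\delta-\delta''$ and $v_{\min}$ are small. By definition,
\begin{equation}\label{gap}
F_{\delta''}(v)>F_{\delta''}(v_*)\quad\text{for all }v>v_*.
\end{equation}
Take $\delta''<\delta'<\delta_0<\delta$. The function $J$ is continuous and positive on $[v_*,P]$. We can therefore choose $b$ such that
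\begin{equation}\label{width}
\delta'J(v')\ge\delta''J(v)\quad\text{for all }v,v'\in[v_*,P]\text{ with }|v-v'|\le P/b.
\end{equation}

Let $\tau_*>0$ be a non-atom of $|U|$ with $\E[U^21(|U|\le\tau_*)]\le v_*$. Choose $\Lambda$ with $\Lambda J(P)\tau_*^2>2b$. Put $\delta_r=\Lambda$ for $r\in\{b,B\}$ and $\delta_r=\delta_0$ otherwise. Finally, take $B>2b$ so large that $\delta_0+2\Lambda/B<\delta$. A positive fraction of the rows then remains for the auxiliary groups.

By Lemma~\ref{lem_step}, one iteration yields $v_i\le v_*$ in the first $b$ and the last $b$ blocks.

\emph{Comparison recursion.} Consider the following recursion on $i\ge1$. Put $u_{t,i}=v_*$ for $i\le b$ and all $t$. For $i>b$, put $u_{0,i}=P$ and
\[
u_{t+1,i}=\max\left\{v_*,\ \E\left[U^21\left(U^2\le\frac{2}{\delta'J_{t,i}}\right)\right]\right\},
\]
where
\[
J_{t,i}=\frac1b\sum_{r=i}^{i+b-1}J(\bar u_{t,r}),\qquad\bar u_{t,r}=\frac1b\sum_{i=r-b+1}^ru_{t,i}.
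\]
Suppose that $v_i\le u_{t,i}$ for all $i\le B$. Then $\chi_i\ge\delta_0J_{t,i}/2>\delta'J_{t,i}/2$ for every block $b<i\le B-b$ with $v_i>0$. As in the uncoupled case, one more iteration gives $v_i\le u_{t+1,i}$ for all $i\le B$. It therefore suffices to prove that $u_{t,i}\to v_*$ as $t\to\infty$, for every $i$.

\emph{Saturation.} By induction, $u_{t,i}$ is non-increasing in $t$ and non-decreasing in $i$. Drop the index $t$ to denote the limits as $t\to\infty$. By right-continuity, they form a fixed point of the recursion. Put $u_\infty=\lim_iu_i$.

If $u_i>v_*$, then $q\le2/(\delta'J_i)$ on $(0,\alpha(u_i))$. Hence, for all $i>b$,
\[
\delta'J_i(u_i-u_{i-1})\le2\{\alpha(u_i)-\alpha(u_{i-1})\}.
\]
Sum over $i>b$ and exchange the order of summation. This gives
\[
\delta'\sum_{r>b}J(\bar u_r)(\bar u_r-\bar u_{r-1})\le2\{\alpha(u_\infty)-\alpha(v_*)\}.
\]
The sequence $\bar u_r$ increases from $v_*$ to $u_\infty$ in steps of at most $P/b$. By~\eqref{width} and Lemma~\ref{lem_scalar}, the left-hand side is at least
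\[
\delta''\int_{v_*}^{u_\infty}J(v)\,dv=2\delta''\{\Io(u_\infty)-\Io(v_*)\}.
\]
Thus $F_{\delta''}(u_\infty)\le F_{\delta''}(v_*)$, and~\eqref{gap} forces $u_\infty=v_*$. After finitely many iterations, $v_i<v_++\epsilon$ holds in all $B$ blocks. This proves (b). \hfill$\blacksquare$

\end{document}
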